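# Two barriers for the local cane toads equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henderson, Perthame and Souganidis determined the thin-front limit of the local cane toads equation with a general unbounded motility. We give a short proof of their theorem from two barriers that do not depend on the small parameter. The same barriers prove convergence, uniqueness for the limiting obstacle problem, and an explicit formula for its solution. The only result from PDE theory that we use is the classical maximum principle.

## 1. The theorem

Write $z=(x,\theta)$, $H=\mathbb R\times[0,\infty)$ and $Q=H\times(0,\infty)$. Interiors, neighbourhoods and local extrema are relative to $H$ or $Q$.

As in [HPS], let $D:(0,\infty)\to(0,\infty)$ be continuous with $D(\theta)\to\infty$ as $\theta\to\infty$. Assume that
$$a_\varepsilon(\theta):=D(\theta/\varepsilon)/D(1/\varepsilon)$$
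converges locally uniformly on $(0,\infty)$, as $\varepsilon\to0$, to a positive function $a_0$ that tends to infinity. The limit is continuous and multiplicative, so $a_0(\theta)=\theta^p$ for some $p>0$. By convention, $a_\varepsilon(0)=0$.

In the main text $D$ is bounded near $0$. This is tacit in [HPS], where the proof of Lemma 3.1 takes maxima of $a_\varepsilon$ over intervals containing $0$. The appendix settles the unbounded case.

Let $u_0:H\to[0,1]$ be continuous, with $G:=\{u_0>0\}$ nonempty. Let $u^\varepsilon$ be a classical solution, with values in $[0,1]$, of
$$u^\varepsilon_t=\varepsilon\big(a_\varepsilon u^\varepsilon_{xx}+u^\varepsilon_{\theta\theta}\big)+\varepsilon^{-1}u^\varepsilon(1-u^\varepsilon),\qquad u^\varepsilon_\theta|_{\theta=0}=0,\qquad u^\varepsilon|_{t=0}=u_0. \tag{1}$$
That is, $u^\varepsilon$ is continuous on $H\times[0,\infty)$ and $C^{2,1}$ for $\theta,t>0$, and $u^\varepsilon_\theta$ is continuous on $Q$.

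The limit problem is
$$\min\{I_t+\theta^pI_x^2+I_\theta^2+1,\ I\}=0,\qquad -I_\theta|_{\theta=0}=0,\qquad I|_{t=0}=\begin{cases}0&\text{on }G,\\ \infty&\text{off }\overline G.\end{cases} \tag{2}$$
As in [HPS], the equation and the Neumann condition hold in the viscosity sense. The definition is written out in §2.2.

For $\theta>0$ and $\xi\in\mathbb R^2$, put $|\xi|_\theta=(\xi_1^2/\theta^p+\xi_2^2)^{1/2}$. Call a polygonal path $\gamma=(\gamma_1,\gamma_2)$ in $H$ *admissible* if each of its segments is vertical or lies in $\{\theta>0\}$. Its length is $\int|\dot\gamma|_{\gamma_2}$. Let $d(z,z')$ be the infimum of the lengths of admissible paths from $z$ to $z'$, and set
$$d_G(z)=\inf_{z'\in G}d(z,z'),\qquad V(z,t)=\Big(\frac{d_G(z)^2}{4t}-t\Big)_+ .$$

**Theorem.**

1. *Problem (2) has exactly one solution, namely $I=V$.*
2. *As $\varepsilon\to0$, $-\varepsilon\log u^\varepsilon\to I$ locally uniformly in $Q$.*
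3. *As $\varepsilon\to0$,*
$$u^\varepsilon\to\begin{cases}0&\text{uniformly on compact subsets of }\{I>0\}=\{d_G>2t\},\\ 1&\text{uniformly on compact subsets of }\operatorname{Int}\{I=0\}=\{d_G<2t\}.\end{cases}$$

### Previous results

Part 3 is the main theorem of [HPS] (Theorem 1.4). Parts 1 and 2, without the formula for $I$, are their Proposition 1.3, which carries most of the difficulty. They assume in addition that $G$ is convex, $C^3$, and contained in a set $(-\infty,x_r)\times[0,\bar\theta)$. I know of no other proof in this generality.

Their proof follows Evans and Souganidis [ES] and Barles, Evans and Souganidis [BES]. It consists of a two-stage a priori estimate, a passage to half-relaxed limits, an identification of the infinite initial data, and a comparison argument. The comparison argument uses the comparison principle for (2) and a Neumann version of the theory of maximal solutions [CLS]. To locate the front, they then use two further Hamilton–Jacobi equations and study minimizing paths near $\theta=0$.

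For uniformly elliptic equations on $\mathbb R^n$, the description of the front by a Riemannian distance is due to Freidlin [F]. For linear $D$, the spreading rate $\frac43t^{3/2}$ was proved in [BMR] and [BHR].

### What is new

The main contribution is the proof. It replaces the steps just listed by the two barriers of §3. These are sharp, so no separate a priori estimate or identification of the limit is needed. They are also smooth and strict, so they can be compared with a viscosity solution directly from the definition. No comparison theorem for (2) and no minimizing paths are used.

The statement is stronger in two respects. It needs no geometric hypothesis on $G$, and it gives a formula for $I$ itself, whereas [HPS] identifies only its zero set.

The ingredients have precedents. The lower barrier is an exponential weight in the spirit of Davies [D], smoothed by the classical mollification of subsolutions of a convex Hamilton–Jacobi equation [L]. The upper barrier is a bump moving along a path, as in [BHR]. Here the bump is a product of cosines, and completing a square replaces their spectral estimates. The final step, from $\varepsilon\log u^\varepsilon\to0$ to $u^\varepsilon\to1$, is the argument of [ES] with the boundary shift of [HPS]. We reproduce it in full.

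## 2. Preliminaries

### 2.1. Two routine facts

**Lemma 1.** *(a) $a_\varepsilon\to a_0$ uniformly on bounded subsets of $[0,\infty)$. (b) $u^\varepsilon>0$ in $Q$.*

*Proof.* (a) Since $D(2s)/D(s)\to2^p>1$, there is $s_0$ with $D(s)\le D(2s)$ for $s\ge s_0$. If $\varepsilon s_0\le\theta\le\delta$, repeated doubling gives $a_\varepsilon(\theta)\le\max_{[\delta,2\delta]}a_\varepsilon$, which tends to $(2\delta)^p$. If $\theta\le\varepsilon s_0$, then $a_\varepsilon(\theta)\le\sup_{(0,s_0]}D/D(1/\varepsilon)\to0$. Since $\delta$ is arbitrary, (a) follows.

(b) We have $Lu^\varepsilon\ge0$, where $L=\partial_t-\varepsilon(a_\varepsilon\partial_x^2+\partial_\theta^2)$. The strong maximum principle gives $u^\varepsilon>0$ for $\theta,t>0$. On $\theta=0$ the claim is Hopf's lemma, whose proof we recall because $a_\varepsilon$ may degenerate there.

Suppose $u^\varepsilon(x_0,0,t_0)=0$, and let $w=\theta+M\theta^2-(x-x_0)^2-(t-t_0)^2$. For $M$ large and then $h$ small, $Lw<0$ on the compact set $E=\{w\ge0,\ 0\le\theta\le h\}\subset Q$. For small $\mu>0$ we have $u^\varepsilon\ge\mu w$ on the boundary of $E$, hence on $E$. Thus $u^\varepsilon_\theta(x_0,0,t_0)\ge\mu$, a contradiction. ∎

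### 2.2. Touching rules

For $\varepsilon\ge0$ define
$$F_\varepsilon[\phi]=\phi_t+a_\varepsilon\phi_x^2+\phi_\theta^2+1-\varepsilon(a_\varepsilon\phi_{xx}+\phi_{\theta\theta}).$$
By Lemma 1(a), $F_\varepsilon[\phi]\to F_0[\phi]$ locally uniformly for each smooth $\phi$.

For $\varepsilon>0$ let $v^\varepsilon=-\varepsilon\log u^\varepsilon\ge0$. Then (1) says that $F_\varepsilon[v^\varepsilon]=e^{-v^\varepsilon/\varepsilon}$ for $\theta>0$, and $v^\varepsilon_\theta=0$ on $\theta=0$. Hence the following rules hold for $\phi$ smooth near a point $P\in Q$.

**(Min)** If $v^\varepsilon-\phi$ has a local minimum at $P$, and $\phi_\theta(P)>0$ in case $P$ lies on $\theta=0$, then $F_\varepsilon[\phi](P)\ge0$.

**(Max)** If $v^\varepsilon-\phi$ has a local maximum at $P$, and $\phi_\theta(P)<0$ in case $P$ lies on $\theta=0$, then $F_\varepsilon[\phi](P)\le e^{-v^\varepsilon(P)/\varepsilon}$.

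Indeed, the sign conditions exclude an extremum on $\theta=0$, and elsewhere the first and second derivative tests apply.

By definition, a *viscosity solution* of (2) is a continuous function $v^0:Q\to[0,\infty)$ with two properties:

- It obeys (Min) and (Max) with $\varepsilon=0$. Here (Max) is required only when $v^0(P)>0$, and its right side is read as $0$.
- It tends to $0$ at each point of $G\times\{0\}$, and to $\infty$ at each point of $(H\setminus\overline G)\times\{0\}$.

From now on $v^0$ denotes an arbitrary solution of (2), if one exists. We treat all $\varepsilon\ge0$ together.

### 2.3. The distance

The function $d$ is symmetric and satisfies the triangle inequality. Using a straight segment gives
$$d(z,z')\le|z-z'|_m\qquad\text{if }\theta,\theta'\ge m>0. \tag{3}$$
Lifting both points vertically by $h$ gives $d(z,z')\le2h+|z-z'|_h$ for every $h>0$. So functions that are $1$-Lipschitz for $d$, such as $d_G$, are uniformly continuous on $H$.

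A path of length less than $R$ starting from $z$ stays below height $\theta+R$. Therefore
$$d(z,z')<R\quad\Longrightarrow\quad|\theta-\theta'|\le R,\quad|x-x'|\le R(\theta+R)^{p/2}. \tag{4}$$
In particular, $d$-balls are bounded, and $d_G>0$ off $\overline G$.

**Lemma 2.** *Let $f:H\to\mathbb R$ be bounded and $1$-Lipschitz for $d$, and let $\eta>0$. There is a smooth function $\rho$ on $H$ with*
$$f-\eta<\rho<f,\qquad \theta^p\rho_x^2+\rho_\theta^2<1,\qquad \rho_\theta|_{\theta=0}>0.$$

*Proof.* Let $j_\delta$ be a nonnegative radial mollifier supported in the disc of radius $\delta$, and put
$$g(x,\theta)=\int_{\mathbb R^2} f\big(x-y_1,\ |\theta-y_2|+\delta\big)\,j_\delta(y)\,dy .$$
Then $g$ is smooth and even in $\theta$, and $g\to f$ uniformly on $H$ as $\delta\to0$.

For $|y|\le\delta$, the map $(x,\theta)\mapsto(x-y_1,|\theta-y_2|+\delta)$ lowers no point and increases neither coordinate difference. So (3) gives $|g(z)-g(z')|\le|z-z'|_{\min(\theta,\theta')}$ for $\theta,\theta'>0$. Letting $z'\to z$ gives $|\nabla g\cdot\xi|\le|\xi|_\theta$ for all $\xi$, that is, $\theta^pg_x^2+g_\theta^2\le1$. By continuity this also holds at $\theta=0$.

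Take $\rho=(1-2\delta)g-\delta e^{-\theta}-\eta/2$. Then $(\theta^p\rho_x^2+\rho_\theta^2)^{1/2}\le1-\delta$ and $\rho_\theta|_{\theta=0}=\delta$. For small $\delta$ we also have $f-\eta<\rho<f$. ∎

## 3. The two barriers

**Proposition 3.** *For every $(z_0,t_0)\in Q$,*
$$v^\varepsilon(z,t)\to V(z_0,t_0)\qquad\text{as }(z,t,\varepsilon)\to(z_0,t_0,0),$$
*where the value $\varepsilon=0$ is allowed.*

*Proof.* Put $R=d_G(z_0)$ and fix $\eta>0$.

**Lower bound.** Since $v^\varepsilon\ge0$, we may assume $R>0$. The function $f=(R-d(\cdot,z_0))_+$ is $1$-Lipschitz for $d$, has bounded support, and vanishes on $\overline G$. Take $\rho$ from Lemma 2 and set
$$\phi=\lambda\rho-(1+\lambda^2)t,\qquad\lambda=\frac{R}{2t_0}.$$

Since $\rho<f$, the set $K=\{\phi\ge0\}\subset H\times[0,\infty)$ is compact and does not meet $\overline G\times\{0\}$. We have
$$F_0[\phi]=\lambda^2(\theta^p\rho_x^2+\rho_\theta^2-1)<0,$$
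so $F_\varepsilon[\phi]<0$ on $K$ for all small $\varepsilon\ge0$. Also $\phi_\theta>0$ on $\theta=0$.

For these $\varepsilon$ we claim that $v^\varepsilon\ge\phi$ in $Q$. The difference $v^\varepsilon-\phi$ is positive off $K$, and it tends to $+\infty$ at $K\cap\{t=0\}$. If it were negative somewhere, it would attain its minimum over $Q$ at a point of $K$. This contradicts (Min).

Consequently
$$\liminf v^\varepsilon\ \ge\ \phi(z_0,t_0)\ >\ \lambda(R-\eta)-(1+\lambda^2)t_0=\frac{R^2}{4t_0}-t_0-\lambda\eta .$$
Letting $\eta\to0$ and using $v^\varepsilon\ge0$, we get $\liminf v^\varepsilon\ge V(z_0,t_0)$.

**Upper bound.** Fix $c>c_2>c_1>R/t_0$. Choose an admissible path of length less than $c_1t_0$ from a point of $G$ to $z_0$. Traverse it during $[0,t_0]$, halting smoothly at each vertex, and then rest at $z_0$. This gives a smooth curve $\gamma:[0,\infty)\to H$ with $\gamma(0)\in G$, $\gamma(t_0)=z_0$, and speed $|\dot\gamma|_{\gamma_2}\le c_1$.

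The non-vertical segments lie in a compact subset of $\{\theta>0\}$. So we can fix $r>0$ such that, for all small $\varepsilon\ge0$,
$$\frac{\dot\gamma_1(t)^2}{a_\varepsilon(\theta)}+\dot\gamma_2(t)^2\le c_2^2\qquad\text{whenever }\theta\ge0,\ |\theta-\gamma_2(t)|\le2r. \tag{5}$$
The quotient is read as $0$ when $\dot\gamma_1(t)=0$. We also take $r$ so small that all points of $H$ within Euclidean distance $3r$ of $\gamma(0)$ lie in $G$.

For $|s|<r$, let
$$b(s)=-\log\cos(\omega s),\qquad\omega=\frac{\pi}{2r}.$$
Then $b\ge0$, $b\to\infty$ at $\pm r$, and $b''=\omega^2+(b')^2$. Choose $\sigma\in(0,r)$ with $b(\sigma)<\eta$. Put $T=t_0+1$ and $\beta=(c^2/4-1)_+$. The barrier is
$$\phi=\beta t+\frac{\eta}{T-t}+b\big(x-\gamma_1(t)\big)+b\big(\theta-\gamma_2(t)-\sigma\big),$$
defined on the tube
$$U=\{(z,t)\in Q:\ t<T,\ |x-\gamma_1(t)|<r,\ |\theta-\gamma_2(t)-\sigma|<r\}.$$
The tube is a neighbourhood of $(z_0,t_0)$, and $\phi\ge\eta/T$ on it. The shift by $\sigma$ makes $\phi_\theta<0$ wherever $U$ meets $\theta=0$.

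We have $\phi_t\ge\beta-\dot\gamma_1\phi_x-\dot\gamma_2\phi_\theta$, together with $\phi_{xx}=\omega^2+\phi_x^2$ and $\phi_{\theta\theta}=\omega^2+\phi_\theta^2$. Completing two squares and using (5),
$$\begin{aligned}F_\varepsilon[\phi]&\ge\beta+1+\big[(1-\varepsilon)a_\varepsilon\phi_x^2-\dot\gamma_1\phi_x\big]+\big[(1-\varepsilon)\phi_\theta^2-\dot\gamma_2\phi_\theta\big]-\varepsilon\omega^2(a_\varepsilon+1)\\&\ge\frac{c^2}4-\frac{c_2^2}{4(1-\varepsilon)}-\varepsilon\omega^2(a_\varepsilon+1).\end{aligned} \tag{6}$$
Hence $F_\varepsilon[\phi]\ge\kappa:=(c^2-c_2^2)/8$ in $U$ for all small $\varepsilon\ge0$.

We claim that $v^\varepsilon\le\phi$ in $U$ for all small $\varepsilon\ge0$. The base $\overline U\cap\{t=0\}$ is a compact subset of $G$. So $v^\varepsilon$ extends continuously to the compact set $\overline U$, and on the base $v^\varepsilon=-\varepsilon\log u_0<\eta/T\le\phi$. At the lateral sides of the tube and at $t=T$, $\phi$ tends to $+\infty$.

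If the claim failed, $v^\varepsilon-\phi$ would therefore attain a positive maximum at some $P\in U$. There $v^\varepsilon(P)>\eta/T$, so (Max) gives $\kappa\le e^{-\eta/(T\varepsilon)}$, with right side $0$ if $\varepsilon=0$. This is false for small $\varepsilon$.

Consequently
$$\limsup v^\varepsilon\ \le\ \phi(z_0,t_0)\ <\ (c^2/4-1)_+\,t_0+2\eta .$$
Letting $\eta\to0$ and $c\downarrow R/t_0$, we get $\limsup v^\varepsilon\le V(z_0,t_0)$. ∎

## 4. Proof of the theorem

**Parts 1 and 2.** Proposition 3 with $\varepsilon=0$ says that every solution of (2) equals $V$. With $\varepsilon>0$ it says that $v^\varepsilon\to V$ locally uniformly.

It remains to check that $V$ solves (2), which is the usual stability argument. By §2.3, $V$ is continuous and has the required initial limits. Suppose $V-\phi$ has a local extremum at $P$, with the sign condition of (Min) or (Max). Adding $\pm|\cdot-P|^2$ to $\phi$ makes the extremum strict without changing $F_0[\phi](P)$.

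Then $v^\varepsilon-\phi$ has local extrema of the same kind at points $P_\varepsilon\to P$, and the sign condition persists. Apply the rule at $P_\varepsilon$ and let $\varepsilon\to0$. At a minimum we get $F_0[\phi](P)\ge0$. At a maximum with $V(P)>0$ we get $F_0[\phi](P)\le0$, because $e^{-v^\varepsilon(P_\varepsilon)/\varepsilon}\to0$.

**Part 3.** Clearly $\{V>0\}=\{d_G>2t\}$. If $d_G(z)=2t$, then $V(z,s)>0$ for $s<t$, so $\operatorname{Int}\{V=0\}=\{d_G<2t\}$.

On a compact subset of $\{V>0\}$, part 2 gives $u^\varepsilon=e^{-v^\varepsilon/\varepsilon}\to0$ uniformly.

For the other limit, it suffices by compactness to show that $u^\varepsilon(P_\varepsilon)\to1$ whenever $\varepsilon\to0$ and $P_\varepsilon\to P\in\operatorname{Int}\{V=0\}$. Let $N$ be a compact neighbourhood of $P$ on which $V=0$. Put
$$\psi=|\cdot-P_\varepsilon-(0,\varepsilon,0)|^2,$$
so that $\psi_\theta\le-2\varepsilon$ on $\theta=0$. Let $M_\varepsilon$ maximize $v^\varepsilon-\psi$ on $N$. Comparing with the value at $P_\varepsilon$ gives
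$$v^\varepsilon(P_\varepsilon)+\psi(M_\varepsilon)\le v^\varepsilon(M_\varepsilon)+\varepsilon^2. \tag{7}$$
The right side tends to $0$ by part 2. So $M_\varepsilon\to P$, and $M_\varepsilon$ is eventually a local maximum in $Q$. By (Max),
$$u^\varepsilon(M_\varepsilon)\ge F_\varepsilon[\psi](M_\varepsilon)\ge1+\psi_t(M_\varepsilon)-2\varepsilon(a_\varepsilon+1)\to1.$$
Finally, (7) gives $1\ge u^\varepsilon(P_\varepsilon)\ge e^{-\varepsilon}u^\varepsilon(M_\varepsilon)\to1$. ∎

**Remark.** The theorem also contains Proposition 1.6 of [HPS]. That result describes the front through the action $J(z,t)$, the infimum of $\int_0^t(\frac14|\dot\gamma|_{\gamma_2}^2-1)$ over $H^1$ paths from $z$ to $\overline G$. Apply Lemma 2 to $f=(d_G(z)-d(\cdot,z))_+$ and differentiate $\rho$ along such a path. This shows that its length is at least $d_G(z)$, so $J\ge d_G^2/(4t)-t$ by Cauchy–Schwarz. Admissible paths of constant speed give the reverse inequality. Hence $I=\max\{J,0\}$, and the two regions in part 3 are $\{J>0\}$ and $\{J<0\}$.

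## Appendix. Motility unbounded near zero

The printed hypotheses of [HPS] do not mention the behaviour of $D$ at $0$. For completeness, we show that the exact condition for their theorem is $\int_0^1D<\infty$. Nothing above depends on this appendix.

**If $\int_0^1D=\infty$, the conclusion fails for any classical solutions.** Test (1) against $\varphi(x,t)\in C_c^\infty(\mathbb R\times(0,\infty))$. For fixed $\varepsilon$,
$$\frac{d}{d\theta}\iint u^\varepsilon_\theta\,\varphi=-a_\varepsilon(\theta)\iint u^\varepsilon\varphi_{xx}+O(1).$$
Since $\iint u^\varepsilon_\theta\varphi$ stays bounded as $\theta\to0$, we must have $\iint u^\varepsilon(x,0,t)\varphi_{xx}=0$. So $u^\varepsilon(\cdot,0,t)$ is affine and bounded, hence constant. But if $G\subset(-\infty,x_r)\times[0,\bar\theta)$, then by (4) the line $\theta=0$ meets both $\{d_G<2t\}$ and $\{d_G>2t\}$ when $t$ is large.

**If $\int_0^1D<\infty$, the theorem holds.** We add a small corrector to the test functions, as in the perturbed test function method [E]. Lemma 1(a) applies to $\hat a_\varepsilon(\theta)=a_\varepsilon(\max\{\theta,\varepsilon\})$. Define $k\in C^1[0,\infty)\cap C^2(0,\infty)$ by
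$$\varepsilon k''=|a_\varepsilon-\hat a_\varepsilon|,\qquad k(0)=0,\qquad k'=0\ \text{ on }[\varepsilon,\infty).$$
Then $|k'|\le D(1/\varepsilon)^{-1}\int_0^1|D-D(1)|=o(1)$, and $k\le0$, $k=o(\varepsilon)$. For $\varepsilon>0$ the touching rules evaluate $F_\varepsilon$ only where $\theta>0$, so they apply to test functions of this regularity. For small $\varepsilon>0$, make two changes.

- In the lower bound and the stability argument, use $\phi+Ck$ at minima and $\phi-Ck$ at maxima. Here $C$ bounds $\phi_x^2+|\phi_{xx}|$ on the compact set concerned. Then, uniformly on that set,
$$F_\varepsilon[\phi+Ck]\le F_0[\phi]+o(1),\qquad F_\varepsilon[\phi-Ck]\ge F_0[\phi]-o(1).$$

- Use $w+2\varepsilon k$ in Lemma 1(b), $\phi-\varepsilon\omega^2k$ in the upper bound, and $\psi-2\varepsilon k$ in part 3. This replaces the error terms $2\varepsilon a_\varepsilon$ and $\varepsilon\omega^2a_\varepsilon$ by at most $2\varepsilon\hat a_\varepsilon$ and $\varepsilon\omega^2\hat a_\varepsilon$. The new cross term $-2\varepsilon\omega^2k'\phi_\theta$ in (6) amounts to changing $\dot\gamma_2$ by $o(1)$.

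The bounds on $k$ and $k'$ preserve each strict sign condition on $\theta=0$ and each limit, so the rest of the proof is unchanged.
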